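\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\nl}{\operatorname{nl}}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{Asymptotic bounds on the maximum nonlinearity of highly resilient functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nonlinearity of an $m$-resilient Boolean function on $n\ge m+2$ variables is at most $2^{n-1}-2^{m+1}$. This bound is known to be attained for $m\ge(0.5789\ldots+o(1))n$ and to be exponentially far from the truth for $m\le(1/2-\varepsilon)n$. We prove that it has the right order of magnitude for every ratio $m/n$ above $1/2$: if $m\ge(1/2+\varepsilon)n$ and $n$ is large, then some $m$-resilient function has nonlinearity at least $2^{n-1}-(6/\varepsilon)2^{m+1}$. The proof concatenates plateaued functions along affine subspaces defined by random perfect matchings. We also show that the bound is attained exactly for $m\ge0.566n$ and large $n$, and find the asymptotics of the maximum size of the Walsh support for $m\ge n/2+5\log_2n$.
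\end{abstract}

\section{Definitions, preliminaries, and main results}

A combining function of a stream cipher should be both resilient and far from all affine functions~\cite{carlet,sieg}. These requirements conflict, and it is a long-standing problem to find the best nonlinearity compatible with a given order of resiliency. Here we consider orders above half the number of variables.

Let $F_2=\{0,1\}$. For $u,x\in F_2^n$ we write $\wt(u)$ for the number of ones in $u$ and put $\langle u,x\rangle=u_1x_1\oplus\cdots\oplus u_nx_n$. The \textit{Walsh coefficients} of a Boolean function $f:F_2^n\to F_2$ are
$$W_f(u)=\sum_{x\in F_2^n}(-1)^{f(x)\oplus\langle u,x\rangle},$$
and its \textit{Walsh support} is $\{u:W_f(u)\ne0\}$. Parseval's identity reads $\sum_uW_f(u)^2=4^n$. A function is \textit{plateaued} if its nonzero Walsh coefficients have the same absolute value.

A function $f$ is \textit{$m$-resilient} if $W_f(u)=0$ whenever $\wt(u)\le m$. Its \textit{nonlinearity} is
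$$\nl(f)=2^{n-1}-\tfrac12\max_u|W_f(u)|.$$
We denote by $\nl(n,m)$ the largest nonlinearity of an $m$-resilient function on $n$ variables. Throughout the paper $m\le n-2$.

The inequality $\nl(n,m)\le2^{n-1}-2^{m+1}$ was found in 2000 independently by Sarkar and Maitra~\cite{SM}, Tarannikov~\cite{T00}, and Zheng and Zhang~\cite{ZZ}. It follows from a divisibility property.

\begin{thm}[\cite{SM}]\label{div}
If $f$ is an $m$-resilient function on $n\ge m+2$ variables, then all its Walsh coefficients are divisible by $2^{m+2}$.
\end{thm}

Thus there is a positive integer $\lambda(n,m)$ such that
$$\nl(n,m)=2^{n-1}-\lambda(n,m)\cdot2^{m+1}.$$
Parseval's identity gives $\lambda(n,m)\ge2^{n/2-m-2}$, so $\lambda(n,m)$ is exponentially large when $m/n$ stays below $1/2$. On the other side, the equality $\lambda(n,m)=1$ was proved in successively wider ranges, which are listed in Table~1. For ratios $m/n$ between $1/2$ and $0.5789\ldots$, the accuracy of the upper bound has remained open. We know of no published estimate of $\lambda(n,m)$ there that is subexponential in $n$.

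\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
Range of $m$ & Value of $\lambda(n,m)$ & Reference\\ \hline
$m\ge(2n-7)/3$ & $1$ & \cite{T00}\\
$m\ge0.6n-1$ & $1$ & \cite{T01}\\
$m\ge(0.5902\ldots+o(1))n$ & $1$ & \cite{FT}\\
$m\ge(0.5789\ldots+o(1))n$ & $1$ & \cite{T14}\\ \hline
$m\ge0.566n$, $n$ large & $1$ & Theorem~\ref{exact}\\
$m\ge(1/2+\varepsilon)n$, $n$ large & at most $6/\varepsilon$ & Theorem~\ref{main}\\
$m\ge n/2$ & at most $n^{7/4}$ & Theorem~\ref{main}\\ \hline
\end{tabular}

\medskip
Table 1. Accuracy of the bound $2^{n-1}-2^{m+1}$.
\end{center}

Our main theorem determines the order of magnitude of $2^{n-1}-\nl(n,m)$ for every ratio above $1/2$.

\begin{thm}\label{main}
If $n/2\le m\le n-2$, then $\lambda(n,m)\le n^{7/4}$. If, moreover, $m\ge n/2+9\log_2n$, then
$$\lambda(n,m)\le\frac{6n}{m-n/2}.$$
In particular, for every $\varepsilon>0$, all sufficiently large $n$, and $(1/2+\varepsilon)n\le m\le n-2$,
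$$2^{n-1}-\frac6\varepsilon\cdot2^{m+1}\le\nl(n,m)\le2^{n-1}-2^{m+1}.$$
\end{thm}

We also extend the range in which the exact value is known.

\begin{thm}\label{exact}
If $n$ is sufficiently large and $0.566n\le m\le n-2$, then
$$\nl(n,m)=2^{n-1}-2^{m+1}.$$
\end{thm}

We do not decide whether $\lambda(n,m)=1$ for $1/2<m/n<0.566$, or whether $\lambda(n,m)$ is bounded at $m=n/2$. Proposition~\ref{barrier} shows that the method of Theorem~\ref{exact} cannot reach the ratio $1/2$. However, the equality $\lambda(n,m)=1$ is equivalent to the existence of an $m$-resilient function with Walsh support of size $4^{n-m-2}$, and Theorem~\ref{support} shows that this size is attained asymptotically for all $m\ge n/2+5\log_2n$.

Our starting point is the lower bound of Potapov, Taranenko, and Tarannikov~\cite{PTT} on the number of bent functions. Their construction~(K), which goes back to Agievich~\cite{agievich}, concatenates plateaued functions whose Walsh supports are affine subspaces. It gains over the Maiorana--McFarland family because the subspaces need not be parallel, so that there is a large supply of systems of them. We spend this freedom on the Walsh spectrum: we allow only subspaces that consist of vectors of large weight, and choose their directions at random to keep the overlaps small.

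Two further ingredients are known. Concatenation over a pair of variables is Tarannikov's device of quasilinear variables~\cite{T00}. Recursions on resilient functions with disjoint Walsh supports are used in~\cite{FT,PMJS,T01,T14}.

\section{Construction of resilient functions}

All our functions are obtained by repeating one operation.

\medskip
\textbf{Construction (R):} Let $C=c\oplus U$ be an $r$-dimensional affine subspace of $F_2^t$, and let $e_1,\ldots,e_r$ be a basis of $U$. Given Boolean functions $f_a$, $a\in F_2^r$, on $\ell$ variables, define
$$f(x,y)=\langle c,x\rangle\oplus f_{a(x)}(y),\qquad a(x)=(\langle e_1,x\rangle,\ldots,\langle e_r,x\rangle),$$
where $x\in F_2^t$ and $y\in F_2^\ell$.

\medskip
For $C=F_2^t$, $c=0$, and the standard basis, this is the concatenation used in the construction~(K).

\begin{prop}\label{walsh}
Let $f$ be given by the construction (R). If $u\notin C$, then $W_f(u,v)=0$. If $u=c\oplus b_1e_1\oplus\cdots\oplus b_re_r$, then
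$$W_f(u,v)=2^{t-r}\sum_{a\in F_2^r}(-1)^{\langle a,b\rangle}W_{f_a}(v).$$
\end{prop}

\begin{proof}
Grouping the vectors $x$ by the value of $a(x)$, we get
$$W_f(u,v)=\sum_{a\in F_2^r}W_{f_a}(v)\sum_{x:\,a(x)=a}(-1)^{\langle u\oplus c,x\rangle}.$$
The inner sum runs over a coset of $U^\perp$, so it vanishes unless $u\oplus c\in U$. If $u\oplus c=\bigoplus_ib_ie_i$, then each of its $2^{t-r}$ terms equals $(-1)^{\langle a,b\rangle}$.
\end{proof}

Let $B_1,\ldots,B_k$ be disjoint nonempty subsets of $\{1,\ldots,t\}$. The set of all $u\in F_2^t$ that have an odd number of ones in every $B_i$ is called the \textit{block subspace} with blocks $B_1,\ldots,B_k$. It is an affine subspace of dimension $r=t-k$, and all its vectors have weight at least $t-r$. A \textit{packing} is a collection of pairwise disjoint block subspaces. Cartesian products of members of two packings again form a packing.

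For $d\ge1$, a \textit{$d$-family} on $n$ variables is a nonempty set of Boolean functions such that
\begin{itemize}
\item all their nonzero Walsh coefficients equal $\pm2^{n-d+1}$;
\item their Walsh supports are pairwise disjoint and contain only vectors of weight at least $n-d$.
\end{itemize}
A member of such a family is $m$-resilient for $m=n-d-1$, and its nonzero Walsh coefficients are $\pm2^{m+2}$. Hence the existence of a $d$-family on $n$ variables implies $\lambda(n,n-d-1)=1$.

\begin{prop}\label{step}
Suppose that there is a $d$-family of size $M$ on $n$ variables, where $2^r$ divides $M$, and a packing of $G$ subspaces of dimension $r$ in $F_2^t$. Then there is a $(d+r)$-family of size $GM/2^r$ on $n+t$ variables.
\end{prop}

\begin{proof}
Split the family into groups of size $2^r$ and apply the construction (R) to every pair formed by a subspace of the packing and a group. The sum in Proposition~\ref{walsh} has at most one nonzero term. So all nonzero coefficients of a new function are $\pm2^{t-r}2^{n-d+1}$, and its Walsh support is the product of the subspace and the union of the Walsh supports of the group. These products are disjoint for different pairs, and their vectors have weight at least $(t-r)+(n-d)$.
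\end{proof}

We use three small packings repeatedly.
\begin{enumerate}
\item[(a)] The single subspace $\{1\}\subset F_2^1$. It adds one variable and changes neither $d$ nor the size of the family.
\item[(b)] Two subspaces of dimension $1$ in $F_2^4$. The $i$-th one has the block $\{2i-1,2i\}$, and every other coordinate is a block by itself. This packing adds four variables, increases $d$ by one, and preserves the size.
\item[(c)] The four analogous subspaces in $F_2^8$. They add eight variables, increase $d$ by one, and double the size.
\end{enumerate}
The functions $y_1$ and $y_2$ form a $1$-family on two variables. Starting from it, we obtain the following.

\begin{cor}\label{base}
For every $s\ge1$ and $\ell\ge8s-6$ there is an $s$-family of size $2^s$ on $\ell$ variables.
\end{cor}

\textbf{Example.} Take $C=\{10,01\}$, $c=10$, $f_0=y_1$, and $f_1=y_2$. The construction (R) gives
$$f=x_1\oplus y_1\oplus(x_1\oplus x_2)(y_1\oplus y_2).$$
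Its nonzero Walsh coefficients equal $\pm8$ and are located at the four vectors with $u_1\ne u_2$ and $v_1\ne v_2$. So $f$ is $1$-resilient and $\nl(f)=2^3-2^2$.

\section{Proof of the lower bound on the nonlinearity}\label{sec:main}

The subspace $\{10,01\}$ raises the order of resiliency by one at the cost of two variables, which is the rate needed near $m=n/2$. We apply it repeatedly and choose a new pair of variables in every branch of the recursion. Each branch then defines a perfect matching on the new variables, and contributes only to the affine subspace of vectors that have a single one on each of its edges.

Fix an $s$-family $\mathcal G$ of size $2^s$ on variables $y_1,\ldots,y_\ell$. Let $S$ be the union of the Walsh supports of its members. We define random functions $h_k$ on variables $x_1,\ldots,x_{2k},y_1,\ldots,y_\ell$.
\begin{itemize}
\item $h_0=g\oplus\sigma$, where $g\in\mathcal G$ and $\sigma\in F_2$ are uniform and independent.
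\item For $k\ge1$, choose a pair $i<j$ in $\{1,\ldots,2k\}$ uniformly. Take two copies $h^0,h^1$ of $h_{k-1}$, independent of each other and of the pair. Put
$$h_k(x,y)=x_i\oplus h^{x_i\oplus x_j}(x',y),$$
where $x'$ is $x$ with the coordinates $i$ and $j$ deleted.
\end{itemize}

The Walsh coefficients of $h_k$ are described by a branching process. Let $X_0$ take each of the values $\pm1$ with probability $2^{-s-1}$ and be zero otherwise. For $k\ge1$, let $X_k$ be the sum of two independent copies of $X_{k-1}$ with probability
$$p_k=\frac{k}{2k-1},$$
and zero otherwise. Every $X_k$ is symmetric about zero.

\begin{lemma}\label{law}
The Walsh support of $h_k$ is always contained in
$$\Omega_k=\{(u,v)\in F_2^{2k}\times F_2^\ell:\ \wt(u)=k,\ v\in S\}.$$
For every $(u,v)\in\Omega_k$, the number $W_{h_k}(u,v)/2^{k+\ell-s+1}$ is distributed as $X_k$.
\end{lemma}

\begin{proof}
For $k=0$ this holds because each $v\in S$ lies in the Walsh support of exactly one member of $\mathcal G$.

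Let $k\ge1$ and condition on the pair $i<j$. By Proposition~\ref{walsh}, $W_{h_k}(u,v)=0$ if $u_i=u_j$. Otherwise $\wt(u')=\wt(u)-1$ and
$$W_{h_k}(u,v)=2\bigl(W_{h^0}(u',v)\pm W_{h^1}(u',v)\bigr),$$
where the sign depends only on $u$, $i$, and $j$. The first claim follows by induction. If $(u,v)\in\Omega_k$ and $u_i\ne u_j$, then $(u',v)\in\Omega_{k-1}$, so after normalization the two summands are independent copies of $X_{k-1}$. By symmetry the sign does not affect the distribution. Finally, $u_i\ne u_j$ holds with probability $k^2/\binom{2k}2=p_k$.
\end{proof}

\begin{lemma}\label{moments}
Let $r\ge1$.
\begin{enumerate}
\item If $r^{3/2}2^{-s}(\cosh\theta-1)\le1/4$, then $\E\cosh(\theta X_r)\le2$.
\item $\E X_r^4\le(1+6r^{3/2}2^{-s})\,\E X_r^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\pi_k=\prod_{i=1}^k2p_i$. We have $\pi_0=1$, $\pi_1=2$, and $(2p_k)^2\le k/(k-1)$ for $k\ge2$. Hence $\pi_k\le2\sqrt r$ for $0\le k\le r$.

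1. Let $a_k=\E\cosh(\theta X_k)-1=\E e^{\theta X_k}-1\ge0$. Then $a_0=2^{-s}(\cosh\theta-1)\le r^{-3/2}/4$ and
$$a_k=p_k\bigl((1+a_{k-1})^2-1\bigr)=2p_k\,a_{k-1}\left(1+\frac{a_{k-1}}2\right).$$
We show by induction that $a_k\le1/r$ for $k\le r$. This is true for $k=0$. If it is true for all smaller indices, then
$$a_k=\pi_ka_0\prod_{i<k}\left(1+\frac{a_i}2\right)\le2\sqrt r\cdot\frac{r^{-3/2}}4\cdot e^{1/2}<\frac1r.$$

2. Since the odd moments vanish,
$$\E X_k^2=2p_k\E X_{k-1}^2=\pi_k2^{-s},\qquad \E X_k^4=2p_k\bigl(\E X_{k-1}^4+3(\E X_{k-1}^2)^2\bigr).$$
So the ratio $\E X_k^4/\E X_k^2$ equals $1$ for $k=0$ and grows by $3\pi_{k-1}2^{-s}\le6\sqrt r\,2^{-s}$ at the $k$-th step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put
$$\Delta=m-\frac n2,\qquad d=n-m-1,\qquad s=\left\lfloor\frac{2\Delta+8}6\right\rfloor,\qquad z=2^{\Delta/3}n^{-3/2}.$$
Since $2\Delta$ is a nonnegative integer, we have $s\ge1$ and $s\ge\Delta/3+1/2$. From $n-2d=2\Delta+2$ we get
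\begin{equation}\label{room}
2d+6s-6\le n.
\end{equation}
If $d\le s$, then $8d-6\le n$, and Corollary~\ref{base} gives $\lambda(n,m)=1$.

Suppose that $d>s$. Let $r=d-s$ and $\ell=n-2r$. By~(\ref{room}) we have $\ell\ge8s-6$, so Corollary~\ref{base} provides the family $\mathcal G$. Since $r\le n/2$,
\begin{equation}\label{small}
r^{3/2}2^{-s}\le\frac1{4z}.
\end{equation}

Consider the random function $f=h_r$ on $n$ variables. Every vector of $\Omega_r$ has weight at least $r+\ell-s=m+1$. By Lemma~\ref{law}, $f$ is always $m$-resilient, and $W_f(u,v)/2^{m+2}$ is distributed as $X_r$ for each $(u,v)\in\Omega_r$.

By Parseval's identity, each member of $\mathcal G$ has $4^{s-1}$ nonzero Walsh coefficients. Therefore $|S|=2^{3s-2}\le2^{\ell-1}$ and
$$|\Omega_r|=\binom{2r}r|S|\le2^{n-2}.$$

Let $\theta>0$ satisfy $\cosh\theta-1\le z$, and put $T=(n\ln2)/\theta$. By~(\ref{small}), Lemma~\ref{moments}(1), and Markov's inequality,
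$$\Pr(|X_r|>T)\le\frac2{\cosh(\theta T)}<4e^{-\theta T}=2^{2-n}.$$
Summing over $\Omega_r$, we see that with positive probability all Walsh coefficients of $f$ are at most $T\cdot2^{m+2}$ in absolute value. Thus
$$\lambda(n,m)\le\frac{n\ln2}\theta.$$

The value $\theta=n^{-3/4}$ is always admissible, because $\cosh\theta-1\le\theta^2\le z$. It gives the first bound. If $\Delta\ge9\log_2n$, then $z\ge2^{\Delta/6}$. In this case $\theta=(\Delta\ln2)/6$ is admissible, because $\cosh\theta\le e^\theta=2^{\Delta/6}$. It gives $\lambda(n,m)\le6n/\Delta$.
\end{proof}

\section{Bounds on packings of block subspaces}

To attain the upper bound exactly, we exclude overlaps altogether. Call a packing \textit{renewing} if it consists of $2^r$ subspaces of the same dimension $r\ge1$. By Proposition~\ref{step}, such a packing preserves the size of a family, so it can be applied any number of times. The \textit{rate} of a renewing packing in $F_2^t$ is $r/t$.

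For an arbitrary packing $\mathcal P$, define its \textit{enumerator} as $Z(y)=\sum_{C\in\mathcal P}y^{\dim C}$.

\begin{lemma}\label{types}
Let $Z$ be the enumerator of a packing $\mathcal P$ in $F_2^t$, let $y>0$ be rational, and let $\mu=yZ'(y)/Z(y)>0$. If $Z(y)>(2y)^\mu$, then there is a renewing packing of rate $\mu/t$.
\end{lemma}

\begin{proof}
The rational numbers $q_C=y^{\dim C}/Z(y)$ form a probability distribution on $\mathcal P$. The mean dimension is $\mu$, and the entropy is
$$H=\log_2Z(y)-\mu\log_2y>\mu.$$
Take $N$ such that all $Nq_C$ are integers. Consider the products $C_1\times\cdots\times C_N$ in which every $C\in\mathcal P$ occurs exactly $Nq_C$ times. They are pairwise disjoint block subspaces of dimension $\mu N$ in $F_2^{tN}$. By Stirling's formula there are $2^{(H+o(1))N}$ of them, so for large $N$ we can select $2^{\mu N}$.
\end{proof}

In our terms, the earlier constructions use blocks of size at most two; in particular, packings with such blocks are the tool of~\cite{T14}. Our gain comes from adding blocks of size four and from treating vectors of even and odd weight separately.

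\begin{prop}\label{packings}
There are packings in $F_2^4$ and $F_2^{10}$ with the enumerators
$$Q(y)=1+y^2+y^3,\qquad D(y)=1+5y+2y^2+15y^3+3y^4+y^5+3y^6,$$
respectively.
\end{prop}

\begin{proof}
In $F_2^4$ take the three subspaces with blocks
$$\{1,2,3,4\};\qquad\{1,2\},\{3,4\};\qquad\{1\},\{2\},\{3\},\{4\}.$$
Their vectors have odd weight, weight $2$, and weight $4$, respectively. So they form a packing with the enumerator $Q$.

In $F_2^{10}$ we use only subspaces whose blocks cover all coordinates. If such a subspace has dimension $r$, then it has $10-r$ blocks, and the weights of its vectors are congruent to $r$ modulo $2$. Hence the subspaces of even and odd dimension can be chosen independently.

The subspaces $\{11\}$ and $\{10,01\}$ form a packing in $F_2^2$. Its product with two copies of the packing in $F_2^4$ has the enumerator $(1+y)Q(y)^2$. We keep the members of even dimension, which contribute $1+2y^2+3y^4+3y^6$.

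For an odd dimension $r$ we use subspaces with $r$ blocks of size two and $10-2r$ blocks of size one. A vector belongs to such a subspace if and only if its set of zeros is a transversal of the $r$ pairs. In particular, it has exactly $r$ zeros, so subspaces of different dimensions are disjoint. For $r=1$ take the five edges of a perfect matching, one at a time. For $r=5$ take the whole matching.

For $r=3$ we need fifteen triples of pairs, no two of which have a common transversal. This is a decomposition of the complete $3$-uniform hypergraph on ten points into octahedra. Its existence is known~\cite{hanani}, and we give one explicitly. Index the coordinates by $\mathbb Z_{10}$ and take all cyclic shifts of
$$A=\{\{0,9\},\{1,2\},\{3,5\}\}\quad\text{and}\quad B=\{\{0,5\},\{1,7\},\{2,6\}\}.$$
Each orbit of three-element subsets under the shifts has size $10$ and is determined by the cyclic sequence of gaps. The eight transversals of $A$ have the gaps
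$$(1,2,7),\ (1,4,5),\ (1,7,2),\ (2,3,5),\ (2,2,6),\ (2,4,4),\ (1,6,3),\ (3,3,4).$$
The system $B$ is invariant under the shift by $5$. Its four transversals containing $0$ have the gaps
$$(1,1,8),\ (1,5,4),\ (2,5,3),\ (1,3,6),$$
and the other four are their shifts by $5$. These twelve orbits are different. Thus the ten shifts of $A$ and the five shifts of $B$ have $120$ different transversals, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Products of the packings from Proposition~\ref{packings} give a packing in $F_2^{150}$ with the enumerator $Z=D^{11}Q^{10}$. For $y=3/2$ we have $D(y)=7717/64$, $Q(y)=53/8$, and
$$\mu=11\cdot\frac{30216}{7717}+10\cdot\frac{117}{53}=65.146\ldots$$
Moreover,
$$\log_2Z(y)=103.33\ldots>103.25\ldots=\mu\log_23.$$
By Lemma~\ref{types}, for some fixed $r$ and $t$ there is a renewing packing of $r$-dimensional subspaces in $F_2^t$ with $r/t=\mu/150>0.434$.

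We claim that for every $d\ge1$ there is a $d$-family on at most $td/r+12r$ variables. For $d<r$ this follows from Corollary~\ref{base}. Otherwise write $d=r+kr+j$ with $k\ge0$ and $0\le j<r$. Start with an $r$-family of size $2^r$ on $8r-6$ variables. Apply Proposition~\ref{step} $k$ times with the renewing packing and $j$ times with the packing (b). The result is a $d$-family on $8r-6+kt+4j\le td/r+12r$ variables.

If $m\ge0.566n$, then $d=n-m-1<0.434n$. Hence $td/r+12r\le n$ for large $n$. With the packing (a) we raise the number of variables to exactly $n$, and so $\lambda(n,m)=1$.
\end{proof}

Better packings may lower the constant $0.566$, but not to $1/2$.

\begin{prop}\label{barrier}
The rate of every renewing packing is less than $0.4999$.
\end{prop}

\begin{proof}
Let the packing consist of $2^r$ subspaces of dimension $r$ in $F_2^t$. Choose a member $C$ uniformly and then $u\in C$ uniformly. We write $H$ for the Shannon entropy and $h$ for the binary entropy function, so that $H(C)=r$ and $H(u)=2r$.

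Let $\beta$ be the expected proportion of coordinates that form blocks of size one. Given $C$, such a coordinate of $u$ equals $1$, and any other coordinate is uniform. By subadditivity and concavity,
\begin{equation}\label{volume}
2r\le t\,h\!\left(\frac{1+\beta}2\right).
\end{equation}
If $\beta\ge0.02$, then $r/t\le h(0.51)/2<0.4999$.

Let $\beta<0.02$. Suppose that $C$ has $b_1$ blocks of size one, $b_2$ blocks of size two, and $q$ further coordinates. It has $t-r$ blocks, and $t-r\ge t/2$ by~(\ref{volume}). Therefore
$$b_1+b_2+\frac q3\ge\frac{b_1+2b_2+q}2,$$
that is, $q\le3b_1$. So the expected proportion $\gamma$ of coordinates outside the blocks of size two satisfies $\gamma\le4\beta<0.08$.

Let $w$ be obtained from $u$ by writing $*$ at all coordinates that lie in blocks of size two. Then $w$ determines $C$. Indeed, if $C$ and $C'$ can produce the same word, then their blocks of size two are two perfect matchings on the starred positions. The union of two matchings is bipartite. Replacing the stars by a proper $2$-colouring of it, we get a vector of $C\cap C'$, and so $C=C'$. Consequently,
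$$r=H(C)\le H(w)\le t\,(h(\gamma)+\gamma)\le t\,(h(0.08)+0.08)<0.49\,t.\qedhere$$
\end{proof}

\section{Bounds on the size of the Walsh support}

Let $N(n,m)$ be the largest size of the Walsh support of an $m$-resilient function on $n$ variables. By Theorem~\ref{div} and Parseval's identity, $N(n,m)\le4^{n-m-2}$, with equality if and only if $\lambda(n,m)=1$. The random functions of Section~\ref{sec:main} attain this bound asymptotically.

\begin{thm}\label{support}
If $n/2\le m\le n-2$ and $\Delta=m-n/2$, then
$$\left(1-2n^{3/2}2^{-\Delta/3}\right)4^{n-m-2}\le N(n,m)\le4^{n-m-2}.$$
In particular, $N(n,m)=(1-o(1))\,4^{n-m-2}$ as $n\to\infty$, uniformly for $m\ge n/2+5\log_2n$.
\end{thm}

Since $N(n,m)\le2^n$, this range of $m$ is the best possible up to an additive term $O(\log n)$.

\begin{proof}
We keep the notation of the proof of Theorem~\ref{main}. If $d\le s$, then $\lambda(n,m)=1$ and there is nothing to prove. Otherwise let $f=h_r$, and put $Y(w)=W_f(w)/2^{m+2}$ for $w\in F_2^n$ and $M=4^{n-m-2}$.

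Parseval's identity gives $\sum_wY(w)^2=M$ for every outcome. By Lemma~\ref{law}, Lemma~\ref{moments}(2), and~(\ref{small}),
$$\E\sum_wY(w)^4\le\left(1+\frac3{2z}\right)M.$$
Fix an outcome for which the sum does not exceed its expectation. By the Cauchy--Schwarz inequality, the size of its Walsh support is at least
$$\frac{\left(\sum_wY(w)^2\right)^2}{\sum_wY(w)^4}\ge\frac M{1+3/(2z)}\ge\left(1-\frac2z\right)M.\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{agievich}
S. Agievich, Bent rectangles, in: \textit{Boolean Functions in Cryptology and Information Security}, IOS Press, 2008, 3--22.

\bibitem{carlet}
C. Carlet, \textit{Boolean Functions for Cryptography and Coding Theory}, Cambridge University Press, 2021.

\bibitem{FT}
M. Fedorova, Yu. Tarannikov, On the constructing of highly nonlinear resilient Boolean functions by means of special matrices, \textit{INDOCRYPT 2001}; Cryptology ePrint Archive, 2001/083.

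\bibitem{hanani}
H. Hanani, Decomposition of hypergraphs into octahedra, \textit{Ann. New York Acad. Sci.} 319 (1979), 260--264.

\bibitem{PMJS}
E. Pasalic, S. Maitra, T. Johansson, P. Sarkar, New constructions of resilient and correlation immune Boolean functions achieving upper bound on nonlinearity, \textit{Workshop on Coding and Cryptography}, 2001.

\bibitem{PTT}
V. N. Potapov, A. A. Taranenko, Yu. V. Tarannikov, An asymptotic lower bound on the number of bent functions, arXiv preprint, 2021.

\bibitem{SM}
P. Sarkar, S. Maitra, Nonlinearity bounds and constructions of resilient Boolean functions, \textit{CRYPTO 2000}, LNCS 1880, 515--532.

\bibitem{sieg}
T. Siegenthaler, Correlation-immunity of nonlinear combining functions for cryptographic applications, \textit{IEEE Trans. Inform. Theory} 30 (1984), 776--780.

\bibitem{T00}
Yu. Tarannikov, On resilient Boolean functions with maximal possible nonlinearity, \textit{INDOCRYPT 2000}; Cryptology ePrint Archive, 2000/005.

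\bibitem{T01}
Yu. Tarannikov, New constructions of resilient Boolean functions with maximal nonlinearity, \textit{FSE 2001}; Cryptology ePrint Archive, 2000/069.

\bibitem{T14}
Yu. V. Tarannikov, Generalized proper matrices and constructing of $m$-resilient Boolean functions with maximal nonlinearity for expanded range of parameters, \textit{Sib. \`Elektron. Mat. Izv.} 11 (2014), 229--245.

\bibitem{ZZ}
Y. Zheng, X.-M. Zhang, Improved upper bound on the nonlinearity of high order correlation immune functions, \textit{Selected Areas in Cryptography 2000}, LNCS 2012, 262--274.

\end{thebibliography}

\end{document}
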